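# Outer-fan-planarity in matrix multiplication time, with a matching conditional lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bekos, Cornelsen, Grilli, Hong and Kaufmann showed how to recognize *maximal* outer-fan-planar graphs and left the general case open. We recognize all outer-fan-planar graphs in time $O(n^{\omega+\varepsilon})$, where $\omega$ is the exponent of matrix multiplication. We also prove that the exponent $\omega$ is optimal under the $k$-Clique hypothesis, even for 2-connected graphs of bounded degree.

## 1. Introduction

Graphs are finite and simple. A *drawing* is a cyclic order of the vertices. Two disjoint pairs of vertices *cross* if they alternate in this order. A drawing is *fan-planar* if, for every edge, the edges crossing it have a common end. A graph is *outer-fan-planar* if it has such a drawing. This agrees with the topological definition [4, Lemma 1].

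**Previous results.** Bekos et al. [4] recognize maximal outer-fan-planar graphs in linear time and ask for an efficient test without maximality. The survey [8] also records this problem as open. Unrestricted fan-planarity is NP-complete [5].

The closest later results concern neighbouring classes.

- Kobayashi, Okada and Wolff [12] recognize outer $k$-planar graphs in polynomial time for fixed $k$. In a fan-planar drawing, however, the number of crossings per edge is unbounded.
- Kobayashi and Okada [11] recognize 2-layer fan-planar graphs in polynomial time, by a reduction to bounded degree.
- Odak, Rollin and Scheele [13] study a generalization of the 2-layer problem.

To my knowledge, neither a polynomial algorithm nor a superlinear conditional lower bound was known for outer-fan-planarity.

**New results.**

**Theorem 1.** For every $\varepsilon>0$, a deterministic algorithm decides in time $O(n^{\omega+\varepsilon})$ whether an arbitrary $n$-vertex graph is outer-fan-planar, and finds a drawing if it is. Without fast matrix multiplication, it runs in time $O(n^3)$.

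It is known that $\omega<2.372$ [2], and a recent preprint [15] states that $\omega\le 9/4$. Our proofs do not depend on the value of $\omega$.

**Theorem 2.** Suppose that outer-fan-planarity of 2-connected graphs of maximum degree at most 9 can be decided in time $O(n^\alpha)$, where $\alpha\ge1$. Then:

1. For every fixed $k$, a $3k$-clique in an $N$-vertex graph can be detected in time $O(N^{\alpha(k+1)})$.
2. Orthogonal Vectors on $N$ vectors of dimension $D$ can be solved in time $O((ND)^\alpha)$.

The *$k$-Clique hypothesis* (see [1]) says that there is no $\delta>0$ such that $3k$-cliques can be detected in time $O(N^{(\omega-\delta)k})$ for all large $k$. Under this hypothesis, **the optimal exponent for outer-fan-planarity is exactly $\omega$**. The reduction is combinatorial, so the exponent 3 is likewise optimal for combinatorial algorithms under the combinatorial version of the hypothesis. By part 2 and [18], the Strong Exponential Time Hypothesis excludes time $O(n^{2-\delta})$. Under either hypothesis, the linear running time of [4] therefore cannot extend to all graphs.

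**Outline.** Sections 2 and 3 describe the structure of drawings. Sections 4 and 5 express it by $O(n^2)$ explicit inference rules together with a concatenation rule. Section 6 evaluates the concatenation rule by Valiant's method. Section 7 proves Theorem 2 independently.

**Conventions.** Linear orders are also read cyclically. In a linear order, an edge *spans* the vertices strictly between its ends.

A *part* of $G=(V,E)$ is a triple $(u,v;W)$, where $u\ne v$ and $W$ is a possibly empty union of components of $G-\{u,v\}$. The order of $u$ and $v$ is immaterial. Its *complement* is $(u,v;V\setminus(W\cup\{u,v\}))$. The part is *good* if $G[W\cup\{u,v\}]$ has a fan-planar linear order beginning with $u$ and ending with $v$.

If $u,v$ are consecutive in a drawing that omits $W$, we can insert such an order of $W$ between them without creating crossings between old and new edges. We use this freely.

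## 2. The structure of drawings

A *frame* of $G$ is a cyclically ordered set $S$ of at least three vertices, together with a part $(x,y;W_{xy})$ for each consecutive pair $xy$, such that the sets $W_{xy}$ partition $V\setminus S$. The consecutive pairs are the *sides*, and their parts are the *pockets*. All other pairs in $S$ are *diagonals*.

A side $xy$ is *active* if $xy\in E$ or $W_{xy}\neq\emptyset$. If $G$ is 2-connected, the ends of an active side are joined by a path whose inner vertices lie in its pocket.

A frame is a *triangle* if $|S|=3$. It is a *ring* if $|S|\ge5$ and its diagonal edges are exactly the pairs at cyclic distance two. It is a *strip* if its order can be written as
$$t_1,\dots,t_p,\ b_q,\dots,b_1\qquad(p\ge2,\ q\ge1)$$
so that the following hold, where a *spoke* is any edge $t_ib_j$.

- **(S1)** All pairs $t_it_{i+2}$ with $1\le i\le p-2$ are edges, called *hops*. Every other diagonal edge is a spoke.
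- **(S2)** If $t_ib_j$ and $t_{i'}b_{j'}$ are spokes with $i<i'$ and $j>j'$, then $i'=i+1$.
- **(S3)** Every $b_j$ has a spoke, and $t_2b_1$ and $t_{p-1}b_q$ are spokes.

The next lemma is a counterpart, without maximality or connectivity, of the dichotomy for 3-connected maximal graphs in [4]. Call a pair of vertices *free* if no edge crosses it.

**Lemma 3.** In a fan-planar drawing with at least three vertices, let $u,v$ be adjacent or consecutive. Then some set $S\supseteq\{u,v\}$, in the induced order, has only free sides and forms a triangle, ring or strip. Its pockets are the arcs between consecutive vertices of $S$, and they are good.

*Proof.* Choose a minimal set $S\supseteq\{u,v\}$ with $|S|\ge3$ whose sides are all free; $V$ is a candidate. This gives a frame with good pockets. No diagonal is free: a free diagonal would not cross $uv$, so we could discard the vertices of $S$ on one side of it.

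Assume $|S|\ge4$. An edge crossing a diagonal is itself a diagonal, so some two diagonal edges cross. Let $K$ be their component in the crossing graph of the edges, and let $S'\subseteq S$ be the set of ends of edges in $K$. As $K$ is connected, any pair with vertices of $S'$ strictly on both sides crosses an edge of $K$. An edge crossing a side of $S'$ would thus belong to $K$, which is impossible. So the sides of $S'$ are free, and $S'=S$. Consequently, every vertex of $S$ has a diagonal edge, and all diagonal edges lie in $K$.

If $|S|=4$, we have a strip with $p=q=2$. Let $|S|\ge5$. Write $x^-,x^+$ for the predecessor and successor of $x$ in $S$, and use interval notation for arcs of $S$. Call $x$ *covered* if $x^-x^+\in E$. Such edges are *short*, and the other diagonal edges are *long*.

*Claim 1. Every long edge $xy$ has exactly one covered end.*

If both ends were covered, two disjoint edges would cross $xy$. To find one covered end, let $c$ be a common end of the edges crossing $xy$, say $c\in(x,y)$. Let $cd$ be any of these edges.

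If $xc$ is a diagonal, some edge $g$ crosses it. As $g$ avoids $c$, it does not cross $xy$, so it joins $(x,c)$ to $(c,y]$. Thus $g$ crosses $cd$ and avoids $x$. The only common end of the edges crossing $cd$ is then $y$. Symmetrically, if $cy$ is a diagonal, their only common end is $x$.

Since $xy$ is long, exactly one of $xc$ and $cy$ is therefore a diagonal. By symmetry assume $c=x^+$, so that every edge crossing $cd$ contains $x$. Choose $d$ as the last neighbour of $c$ in $(y,x)$. If $d\ne x^-$, some edge crosses the diagonal $dx$. It avoids $c$ by the choice of $d$, so it joins $(d,x)$ to $(c,d)$. It then crosses $cd$ and avoids $x$, a contradiction. Hence $x$ is covered.

*Claim 2. If long edges $tb$ and $t'b'$ cross, with $t,t'$ covered, then $t,t'$ are consecutive.*

Suppose not. Both $t'b'$ and $t^-t^+$ cross $tb$. Hence $b'\in\{t^-,t^+\}$, and every edge crossing $tb$ contains $b'$. Likewise, $b$ is next to $t'$, and every edge crossing $t'b'$ contains $b$.

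By symmetry let $b'=t^+$. Then $t'=b^+$. As $tb$ is long, $b'b$ is a diagonal. An edge crossing it joins $(b',b)$ to $[t',t]$. It crosses $t'b'$ if it ends at $t$, and it crosses $tb$ otherwise. But it avoids both $b$ and $b'$, a contradiction.

Define the *anchor* of a long edge to be its covered end, and that of a short edge to be the vertex it covers. A short edge crosses only edges incident to its anchor. Together with Claim 2, this shows that crossing edges have equal or consecutive anchors. As $K$ is connected, the covered vertices form a nonempty cyclic interval.

If all vertices are covered, Claim 1 gives a ring. If the covered vertices form a proper interval $t_1,\dots,t_p$ with $p\ge2$, the facts above give (S1)–(S3). If only $t_1$ is covered, put $t_2=t_1^+$ and $p=2$. Then all diagonal edges are spokes, $t_2b_1$ is one of them, and the diagonal edge at $b_q$ must be $t_1b_q$. ∎

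**Cuts in a strip.** A *position* $(i,j)$, where $1\le i<p$ and $1\le j\le q$, has the *triple* $(t_i,t_{i+1},b_j)$. Let $R(i,j)$ consist of the frame vertices and pocket vertices strictly after $t_{i+1}$ and before $b_j$. Let $L(i,j)$ consist of those strictly after $b_j$ and before $t_i$.

The position is a *cut* if no spoke $t_{i'}b_{j'}$ satisfies $i'<i,\ j'>j$ or $i'>i+1,\ j'<j$. At a cut, $L(i,j)$ and $R(i,j)$ are unions of components of $G-\{t_i,t_{i+1},b_j\}$. The position $(1,1)$ is a cut.

Call a cut *blocked* if $i=p-1$ or if $t_i$ has a spoke to some $b_{j'}$ with $j'>j$.

- **(C1)** If the cut is not blocked, then $(i+1,j)$ is a cut, and $t_{i+2}$ is the only neighbour of $t_i$ in $R(i,j)$.
- **(C2)** If it is blocked and $j<q$, then $b_j$ has no spoke into $R(i,j)$, by (S2). So $(i,j+1)$ is a cut. Moreover, $b_{j+1}$ is adjacent to $t_i$ or $t_{i+1}$.

For the last assertion, take a spoke $t_hb_{j+1}$. The cut condition gives $h\ge i$. If $h>i+1$, then $i<p-1$, and (S2) forces the blocking spoke to be $t_ib_{j+1}$.

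Call a graph *admissible* if it has treewidth at most 4 and there are no three vertices $u,v,w$ with five disjoint connected sets outside $\{u,v,w\}$, each adjacent to all three. An admissible graph has at most $4n$ edges.

**Lemma 4.** Outer-fan-planar graphs are admissible.

*Proof.* We bound the treewidth by induction. If a nonconsecutive pair is free, add it as an edge and split the graph along it. Otherwise, Lemma 3 makes the whole graph a triangle, ring or strip. Deleting two consecutive vertices of a ring leaves a subgraph of the square of a path, which has treewidth at most 2. In a strip, (C1) and (C2) give a sequence of cuts from $(1,1)$ to $(p-1,q)$. The unions of successive triples form a path decomposition of width 3.

Now suppose the five sets exist. Choose a neighbour of $u$ in each, and call these $x_1,\dots,x_5$ in cyclic order after $u$. The edge $ux_3$ separates two of them from $v$. Paths from these two vertices to $v$, through their own sets, cross $ux_3$ with edges that can share only $v$. So $v$ is the unique common end of the edges crossing $ux_3$. The same holds for $w$, a contradiction. ∎

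## 3. Separation pairs with many components

Let $G$ be 2-connected. Call $\{u,v\}$ *crowded* if $G-\{u,v\}$ has at least 18 components.

Fix a pair $\{u,v\}$. Edges of $G-\{u,v\}$ are *inner*, and its vertices adjacent to $u$ or $v$ are *attachments*. A component $C$ of $G-\{u,v\}$ is *flat* if $G[C\cup\{u,v\}]$ has a fan-planar order from $u$ to $v$ in which no inner edge spans an attachment. In such an order, edges at $u$ are crossed only by edges at $v$, and conversely.

The following lemma is analogous to the rule for degree-two twins in [11].

**Lemma 5.**

(a) If $G$ is outer-fan-planar, all but at most eight components of $G-\{u,v\}$ are flat.

(b) If $\{u,v\}$ is crowded and $D$ is a flat component, every fan-planar drawing of $G-D$ extends to one of $G$.

*Proof.* (a) The vertices $u,v$ divide a fan-planar drawing into two arcs. Walk into each arc from each of its ends, and call the first two components met *exceptional*. There are at most eight exceptional components. Suppose that $C$ is another component.

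Let $ux$ be an edge with $x\in C$. Two other components have vertices between $u$ and $x$ in the arc of $x$. Their paths to $v$ cross $ux$ with edges that can share only $v$. Thus $ux$ is crossed only by edges at $v$, and by at least two of them. The symmetric statement holds for edges from $v$ to $C$.

Suppose an inner edge joins the two arcs. It does not cross $ux$, so its end in the arc of $x$ is $x$ or lies between $x$ and $v$. It therefore crosses the two edges at $v$ just found. Symmetrically, it crosses two edges at $u$. These four edges have no common end, a contradiction.

Hence every component lies in one arc. No inner edge spans an attachment of $C$, since it would cross an edge from $u$ or $v$ to $C$. In particular, $C$ is flat.

(b) Apply this analysis to the drawing of the 2-connected graph $G-D$. At least nine components are not exceptional, so five of them, $C_1,\dots,C_5$, lie in one arc. Order this arc from $u$ to $v$. Let $x_i$ be the last attachment of $C_i$, numbered so that $x_1<\dots<x_5$.

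No inner edge spans $x_3$. So $C_1,C_2$ lie before $x_3$, and $C_4,C_5$ lie after it. No vertex of $C_3$ lies after $x_3$, as $x_3$ would otherwise be a cut vertex. Thus no inner edge passes over the gap just after $x_3$.

Insert a flat order of $D$ in this gap. Edges from $u$ to $D$ are then crossed only by edges at $v$, and conversely. An old edge at $v$ that gains a crossing ends in this arc before the gap. It already crosses edges from $u$ to both $C_4$ and $C_5$, so all edges crossing it, old and new, contain $u$. Old edges at $u$ are handled symmetrically, using $C_1$ and $C_2$. ∎

**Testing flatness.** In a flat order, the first and last vertices of $C$ are attachments, by 2-connectivity. Between successive attachments lie good parts. Conversely, any such concatenation of good parts is a flat order.

Let $B$ be the set of attachments in $C$. As $C$ is connected, two attachments are successive exactly when they are joined by an edge or by a component of $C-B$. So the sequence of attachments and parts is determined up to reversal. We can compute it in linear time, or find that it does not exist. It then remains only to test whether these parts are good.

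## 4. Inference rules

In Sections 4 and 5, $G$ is 2-connected and admissible and has no crowded pair. For $|X|\le4$, the graph $G-X$ then has at most $6\cdot17+4\cdot4=O(1)$ components. Indeed, each pair in $X$ is the neighbourhood of at most 17 components, and each triple lies in the neighbourhood of at most four.

We use two kinds of statements, called *atoms*.

- $P(u,v;W)$ says that the part $(u,v;W)$ is good.
- $T(a,m,b;W)$, where $W$ is a union of components of $G-\{a,m,b\}$, says that $G[W\cup\{a,m,b\}]$ has a fan-planar order $a,m,W,b$ in which every edge crossing an edge at $a$ contains $m$.

In the following rules, the named vertices are distinct and lie outside the pairwise disjoint sets $A,B,M$. The sign $+$ denotes union. All premises and conclusions must be well-formed atoms.

| Rule | Premises | Conclusion |
|---|---|---|
| 0 | none | $P(u,v;\emptyset)$ |
| 1 | $P(u,w;A),\ P(w,v;B)$ | $P(u,v;A+w+B)$ |
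| 2 | $P(m,b;A)$ | $T(a,m,b;A)$ |
| 3 | $P(m,w;A),\ T(m,w,b;B)$ | $T(a,m,b;A+w+B)$ |
| 4 | $T(a,m,w;A),\ P(w,b;B)$ | $T(a,m,b;A+w+B)$ |
| 5 | $T(a,m,b;A),\ T(m,a,b;B)$ | $P(a,m;A+b+B)$ |
| 6 | $T(a,m,b;A),\ T(m,a,c;B),\ P(a,m;M)$ | $P(b,c;A+m+M+a+B)$ |
| 7 | $T(a,m,b;A),\ P(a,m;M)$ | $P(a,b;M+m+A)$ |
| 8 | all pockets of a ring but one are good | the complement of the remaining pocket is good |

We also allow a *dummy* isolated vertex $\bot$ as the third argument of $T$ and in the axioms $P(x,\bot;\emptyset)$. It is dropped whenever a rule would put it into a set $W$. Deleting an isolated vertex does not affect crossings.

**Lemma 6.** The rules are sound, and they construct drawings for their conclusions.

*Proof.* The $P$-premises are always inserted between consecutive vertices. This settles Rules 0, 1, 2 and 7. It also settles Rule 8, since a ring is fan-planar.

In Rule 3, put $a$ before $m$. The only new crossings are between $aw$ and edges at $m$. The latter are still crossed only by edges at $w$.

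In Rule 4, put $b$ after $w$. The only new crossings are between $mb$ and edges at $a$. The latter are still crossed only by edges at $m$.

In Rules 5 and 6, use the cyclic orders $a,m,A,b,B^{\rm rev}$ and $a,M,m,A,b,c,B^{\rm rev}$, respectively. Each new crossing is between an edge at $a$ from the first premise and an edge at $m$ from the second. The first edge is still crossed only by edges at $m$, and the second only by edges at $a$. ∎

## 5. Quadratically many instances suffice

**Proposition 7.** In time $O(n^2\log n)$ we can list $O(n^2)$ instances of Rules 2–7, and rings of total length $O(n^2)$ for Rule 8, with the following property. Consider any strip or ring of $G$, and a side that is active or is the side $t_1b_1$ of a strip. Then the listed instances and Rule 0 derive, from the $P$-atoms of the other pockets, the $P$-atom of the complement of the pocket at this side.

### 5.1 Queries

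We use a standard tool. Fix a monadic second-order formula $\varphi(x_1,\dots,x_c,y)$. On a graph of bounded treewidth with numbered vertices, after $O(n\log n)$ preprocessing, we can answer the following query in time $O(\log n)$: given $x_1,\dots,x_c$, find the least $y$ satisfying $\varphi$, if there is one.

To see this, take a binary tree decomposition of bounded width and logarithmic depth [6, 7], and translate $\varphi$ into a tree automaton [3]. At each node, store the state reached when no vertex is distinguished. For each state, also store the least choice of $y$ in the subtree that yields it. Distinguishing $x_1,\dots,x_c$ changes this information at only $O(\log n)$ nodes.

Every local operation below is defined by adjacency and connectivity from a bounded number of vertices, and has $O(1)$ results. It therefore takes $O(1)$ such queries. In particular, for $|X|\le4$ we can list the components of $G-X$ by their least vertices, together with their neighbours in $X$. This gives atoms canonical names of constant size, which we keep in a search tree.

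### 5.2 Strips

Let $\mathcal T_0$ contain the following triples $(a,m,b)$ of distinct vertices.

1. All triples in which $b=\bot$ or $b$ is adjacent to $a$ or $m$.
2. For disjoint edges $a'a$ and $m'm$, consider the paths from $\{a',m'\}$ to $m$ in the graph obtained by deleting the vertex $a$ and the edge $m'm$. If such paths exist, the vertices common to all of them occur in the same order on each. Take $b$ to be the first or the second of these vertices.

Since $|E|=O(n)$, we have $|\mathcal T_0|=O(n^2)$.

A *shift* replaces $(a,m,b)$ by $(m,w,b)$, where $w$ is the only neighbour of $a$ in some component of $G-\{a,m,b\}$. Let $\mathcal T$ consist of the triples obtained from $\mathcal T_0$ by at most three shifts.

For each $(a,m,b)\in\mathcal T$, form the *bag* $\{a,m,b\}$. For each component $C$ of $G-\{a,m,b\}$, also form the bag $\{a,m,b,w\}$ if either

- **(B1)** $w$ is the only neighbour of $a$ in $C$; or
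- **(B2)** $w$ is the only vertex of $C\cap N(\{a,m\})$ reachable from $b$ by a path whose inner vertices lie in $C\setminus N(\{a,m\})$.

List every instance of Rules 2–7 whose named vertices, apart from $\bot$, lie in one bag. There are $O(n^2)$ bags and $O(1)$ instances per bag.

Now fix a strip. Insert a dummy into each inactive side $b_jb_{j+1}$, and renumber the $b_j$. Then $b_1$ and $b_q$ are real, and no two dummies are consecutive. Statements (C1) and (C2) still hold, except that the adjacency assertion in (C2) requires $b_{j+1}$ to be real.

Define the *sweep* from $(1,1)$ to $(p-1,q)$ as follows. At $(i,j)$, increase $j$ if $j<q$ and either

- the cut is blocked, or
- $b_j$ is real and has no neighbour in $R(i,j)$.

Otherwise increase $i$. All positions visited are cuts. In the second case above, $b_{j+1}$ is a dummy. So (C2) and (S3) give:

> $(*)$ When the sweep first reaches a real $b_j$, that vertex is adjacent to the current $t_i$ or $t_{i+1}$.

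**Claim.** Every triple of the sweep belongs to $\mathcal T$.

*Proof.* Consider $(i,j)$ and put $b=b_j$. We may assume that $b$ is real and adjacent to neither $t_i$ nor $t_{i+1}$. By $(*)$, there is a largest $k<i$ with $t_kb\in E$, and the sweep visits $(k,j),(k+1,j),\dots,(i,j)$. These steps are shifts, by (C1). The triple at $(k,j)$ lies in $\mathcal T_0$, so we are done if $i-k\le3$.

Otherwise put $h=i-2\ge k+2$. It suffices to show that $(t_h,t_{h+1},b)\in\mathcal T_0$. We use the edges $t_{h-2}t_h$ and $t_{h-1}t_{h+1}$. Let $G'$ be $G$ without the vertex $t_h$ and the edge $t_{h-1}t_{h+1}$. Call $t_{h-2}$ and $t_{h-1}$ the *sources*.

By (S2) and the spoke $t_kb$, the only neighbour of $t_{h+1}$ in $L(h,j)$ is $t_{h-1}$. Thus every path in $G'$ from the sources to $t_{h+1}$ contains $b$.

Next, $b$ has a neighbour in $R=R(h,j)$. For $j<q$ this follows from the definition of the sweep, and for $j=q$ from the spoke $t_{p-1}b_q$. Let $C$ be a component of $G[R]$ adjacent to $b$, and let $C'$ be the one containing $t_{h+3}$. If neither were adjacent to both $b$ and $t_{h+1}$, they would be distinct, and both would be adjacent to $t_h$ by 2-connectivity. This contradicts (C1). So there is a path from $b$ through $R$ to $t_{h+1}$.

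Finally, we construct two paths from the sources to $b$ inside $L(h,j)+b$.

- The first follows hops down to $t_k$ and then uses $t_kb$.
- The second follows hops down to $t_{k+1}$. It then goes to $t_{k-1}$, or to $b_1$ if $k=1$. It is now at $b$ or in $L(k,j)$. As $G-t_{k+1}$ is connected, it can continue within $L(k,j)$ until it reaches $t_k$ or $b$, and so to $b$.

These paths share only $b$ and possibly $t_k$. Both extend through $R$ to $t_{h+1}$. Hence $b$ is the first or second vertex common to all paths from the sources to $t_{h+1}$ in $G'$. ∎

The real vertices of any two successive triples of the sweep lie in one bag. For a step increasing $i$, use (B1). For a step to or from a dummy, use the bag of the other triple. For a step between real vertices $b_j$ and $b_{j+1}$, the cut is blocked and the side $b_jb_{j+1}$ is active. By (C2), the neighbours of $b_j$ in $R(i,j)$ lie in the pocket of that side or equal $b_{j+1}$. The pocket avoids $N(\{t_i,t_{i+1}\})$, while $b_{j+1}$ belongs to that set. So (B2) applies.

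With each cut of the sweep, associate the atoms
$$T(t_i,t_{i+1},b_j;R(i,j))\qquad\text{and}\qquad T(t_{i+1},t_i,b_j;L(i,j)).$$
The first is derivable from the pockets on the arc from $t_{i+1}$ to $b_j$: start with Rule 2 at $(p-1,q)$, and follow the sweep backwards using Rules 3 and 4. Symmetrically, the second is derivable from the pockets on the arc from $b_j$ to $t_i$.

We finish according to the chosen side.

- For $t_it_{i+1}$, apply Rule 5 at any cut $(i,j)$ of the sweep.
- For an active side $b_jb_{j+1}$, apply Rule 6 at the step from $j$ to $j+1$.
- For $t_1b_1$ or $t_pb_q$, apply Rule 7 at the first or last cut.

All instances used have been listed.

### 5.3 Rings

Form a digraph whose nodes are the quadruples $(w,x,y,z)$ of distinct vertices with $wy,xz\in E$. It has $O(n^2)$ nodes. Include the arc
$$(w,x,y,z)\to(x,y,z,s)$$
if $w\ne s$ and some component of $G-\{x,y,z\}$ contains $w$ and $s$ and no other neighbour of $y$. All in-degrees and out-degrees are at most one.

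Each path or cycle component of this digraph spells a sequence of vertices; cut the cycles anywhere. Take the longest prefix without repetition as a candidate cyclic order. The candidates have total length $O(n^2)$.

For a candidate $t_1,\dots,t_\ell$, check that $\ell\ge5$ and that all pairs $t_it_{i+2}$ are edges, with indices modulo $\ell$. Every candidate vertex other than $t_i,t_{i+1}$ is then connected to $t_{i+2}$ or $t_{i+3}$ in $G-\{t_i,t_{i+1}\}$. So the pocket $W_i$ at $t_it_{i+1}$ must consist of the components containing neither of these two vertices. Check for each $i$ that
$$N(t_i)\subseteq\{t_{i\pm1},t_{i\pm2}\}\cup W_{i-1}\cup W_i.$$
The candidate is a ring exactly if these checks succeed, and then we list it. This takes $O(\ell)$ queries.

It remains to show that every ring $t_1,\dots,t_\ell$ with an active side is listed. Say $t_\ell t_1$ is active. Removing $t_{i-1},t_i,t_{i+1}$ separates the two pockets at $t_i$ from the rest. So any arc entering or leaving a quadruple of consecutive ring vertices follows the ring.

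For $3\le i\le\ell-2$, the ring vertices other than $t_{i-1},t_i,t_{i+1}$ lie on two paths of distance-two edges. The active side joins these paths. Hence the arc with middle vertex $t_i$ exists. One component of the digraph therefore spells at least $\ell$ consecutive vertices around the ring, and its candidate is the ring. This proves Proposition 7. ∎

## 6. Proof of Theorem 1

We need Valiant's algorithm [17] in the following form; compare [14].

**Lemma 8.** Suppose that each Boolean value $M[i,j]$, $0\le i<j\le k$, is revealed only at the end of a *visit* to the interval $[i,j]$. We can visit all intervals, each after its proper subintervals, so that
$$A[i,j]=\bigvee_{i<l<j}\bigl(M[i,l]\wedge M[l,j]\bigr)$$
is known when the visit to $[i,j]$ begins. The time spent outside the visits is $O(k^{\omega+\varepsilon})$.

*Proof.* Pad the number of indices to a power of two. For dyadic blocks $I<J$ of equal size, the procedure Fill$(I,J)$ visits $I\times J$. It assumes that all other intervals inside $[\min I,\max J]$ have been visited, and that $A[I,J]$ accounts for all $l$ strictly between the blocks.

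For singleton blocks, make the visit. Otherwise halve the blocks into $I_1<I_2<J_1<J_2$, and do the following with Boolean sums and products.

1. Call Fill$(I_2,J_1)$.
2. Add $M[I_1,I_2]M[I_2,J_1]$ to $A[I_1,J_1]$, and call Fill$(I_1,J_1)$.
3. Add $M[I_2,J_1]M[J_1,J_2]$ to $A[I_2,J_2]$, and call Fill$(I_2,J_2)$.
4. Add $M[I_1,I_2]M[I_2,J_2]$ and $M[I_1,J_1]M[J_1,J_2]$ to $A[I_1,J_2]$, and call Fill$(I_1,J_2)$.

The assumptions hold at each call, and the time satisfies $f(s)=4f(s/2)+O(s^{\omega+\varepsilon})$. To process a whole block, process its halves recursively and then call Fill on them. Since $\omega+\varepsilon>2$, the bound follows. ∎

A graph is outer-fan-planar exactly if all its blocks are, because the drawing of a block can be inserted next to its cut vertex. So assume that $G$ is 2-connected. We test admissibility in linear time [6, 3] and reject if it fails.

Fix a *root edge*. Call a part $(u,v;W)$ *low* if $W$ contains neither end of the root edge. Compute the SPQR-tree [9, 10] and root it at this edge.

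### 6.1 Graphs without crowded pairs

We determine all good low parts and decide whether $G$ is outer-fan-planar.

In the skeleton cycle of each S-node, delete the edge towards the root, leaving a path $c_0,\dots,c_k$. These paths have total length $O(n)$. An interval $[i,j]$ defines a low part $(c_i,c_j;W[i,j])$, where $W[i,j]$ consists of the vertices represented by the subpath, other than $c_i$ and $c_j$. If $j\ge i+2$, we call the interval *composite*, and $W[i,j]$ is the component of $G-\{c_i,c_j\}$ containing $c_{i+1}$. If $j=i+1$, it is the union of all components avoiding the ends of the root edge.

Every instance of Rule 1 with a low conclusion combines intervals $[i,l]$ and $[l,j]$ of one path. Indeed, it splits $E$ into three classes attached at $\{u,w\}$, $\{w,v\}$ and $\{u,v\}$. The first two are nonempty by 2-connectivity, and the third contains the root edge. Splitting them off leaves a triangle. By uniqueness of the triconnected components [10], this triangle is among those merged into an S-node, and the three classes correspond to three arcs of its cycle.

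The algorithm is as follows.

1. Build the list of Proposition 7 and record the axioms of Rule 0. Whenever an atom is derived, immediately propagate its consequences through the listed instances.
2. Process the S-nodes bottom-up, using Lemma 8. When visiting $[i,j]$, derive its atom if $A[i,j]=1$, and propagate. Then let $M[i,j]$ record whether its atom has been derived.
3. Accept if the atoms of some part and of its complement have both been derived.

For propagation, keep a counter of missing premises for each instance of Rules 2–7, and one counter of missing pockets for each ring. All propagation takes $O(n^2\log n)$ time. So the total time is $O(n^{\omega+\varepsilon})$.

By Lemma 6, all derived atoms are true. On acceptance, tracing the derivation back yields a drawing in time $O(n^2\log n)$; a splitting index for Rule 1 is found by scanning.

**Claim.** The atom of a good low part $(u,v;W)$ has been derived once all composite intervals whose sets are contained in $W$ have been visited.

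*Proof.* First note that any other composite interval whose set lies in $W[i,j]$ is visited before $[i,j]$. It is either a subinterval or belongs to a descendant S-node.

We use induction on $|W|$, the empty case being Rule 0. Apply Lemma 3 to a drawing of the part, with its consecutive vertices $u,v$. Give the side $uv$ the complement of the part as its pocket. This yields a frame of $G$. The side $uv$ is active because of the root edge, and all other pockets are smaller good low parts.

If the frame is a strip or ring, use induction and Proposition 7. If it is a triangle, the part is an interval $[i,j]$ and the two other pockets are $[i,l]$ and $[l,j]$. By induction, their atoms were derived by the end of their own visits. Hence $A[i,j]=1$. ∎

Now suppose that $G$ has a fan-planar drawing. If $G$ is a cycle, choose the drawing without crossings. Apply Lemma 3 to the root edge. All pockets are good and low, so their atoms are derived.

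- If the frame is a triangle, the root edge is free. Its two sides are complementary good low parts.
- If it is a strip, apply Proposition 7 at $t_1b_1$.
- If it is a ring, some side is active, since $G$ would otherwise be a cycle. Apply Proposition 7 there.

In every case the algorithm accepts.

### 6.2 Removing crowded pairs

Crowded pairs correspond to P-nodes. Process them bottom-up. At $\{u,v\}$, exempt the component meeting the root edge, if there is one. Also exempt a largest other component, measuring sizes in the original graph.

Test each remaining component $C$ for flatness. Delete flat components until only 17 components remain, and reject if this is impossible. Lemma 5 shows that this is correct and tells us how to reinsert the deleted components into a drawing. A deletion preserves 2-connectivity and the number of components at every other surviving pair.

To test $C$, run Section 6.1 on $G_C=G[C\cup\{u,v\}]+uv$, with root edge $uv$. This graph is 2-connected. It is admissible because $G$ contains a subdivision of it. It has no crowded pair because the P-nodes below have been processed. The parts needed for the flatness test of Section 3 are low in $G_C$, so the run decides them.

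The original vertex sets of the tested components are pairwise nested or disjoint. If one properly contains another, it also contains the exempt largest sibling of the smaller one, and so is at least twice as large. Thus at most $n/2^i$ tested components have size in $[2^i,2^{i+1})$. Their total cost is
$$\sum_{i\le\log_2 n}\frac n{2^i}\,O\bigl(2^{i(\omega+\varepsilon)}\bigr)=O(n^{\omega+\varepsilon}).$$

Finally, run Section 6.1 on the reduced graph. With ordinary matrix multiplication, the same analysis gives $O(n^3)$. ∎

## 7. Proof of Theorem 2

We pass through a problem in free groups. An element of the free group on $z_1,\dots,z_9$ is *quasipositive* if it is a possibly empty product of conjugates of the $z_i$. Let $\mathcal Q$ be the monoid of these elements.

### 7.1 Noncrossing matchings

Let $\preceq$ be a partial order on a basis of a free group. Call a word *feasible* if its positions have a noncrossing matching that pairs every negative letter $a^{-1}$ with a positive letter $b\succeq a$. Positive letters may remain unmatched. When $\preceq$ is equality, the following criterion is known; see Orevkov [16].

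**Lemma 9.** A word is feasible exactly if its value lies in the monoid generated by the conjugates of the basis letters and of the elements $a^{-1}b$ with $a\preceq b$.

*Proof.* A nonempty feasible word has one of two forms. It may be an unmatched positive letter followed by a feasible word. Otherwise it is $xw'yw''$, with $x,y$ matched and $w',w''$ feasible, and its value is $(xw'x^{-1})(xy)w''$. Induction gives one direction.

Conversely, a product of the stated conjugates, written out literally, is feasible. Inserting an adjacent inverse pair preserves feasibility. It remains to check the deletion of adjacent letters $a$ and $a^{-1}$, in either order. This is immediate if they are matched together or if $a$ is unmatched. Otherwise their partners are $c^{-1}$ and $b$ with $c\preceq a\preceq b$, and we match these partners. No crossing arises, because every other matched pair has all four letters on the same side. ∎

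For the basis $z_1,\dots,z_9$ ordered by equality, this monoid is $\mathcal Q$. Now take the basis $y_i=z_1z_2\cdots z_i$, ordered by $y_1\prec\dots\prec y_9$. The monoid is again $\mathcal Q$, since $y_1=z_1$ and $y_i^{-1}y_j=z_{i+1}\cdots z_j$ for $i\le j$.

So a word in the $y_i$ is quasipositive exactly if each $y_i^{-1}$ can be matched, without crossings, to some $y_j$ with $j\ge i$. Rewriting a word from the first basis to the second at most doubles its length.

### 7.2 From words to graphs

**Proposition 10.** Given a word $w$, we can construct in linear time a 2-connected graph of maximum degree at most 9 that is outer-fan-planar exactly if $w\in\mathcal Q$.

*Proof.* Write $w$ in the $y_i$. We may assume that it has at least two letters. Build a cycle $Z$ of *thick* and *thin* edges by concatenating the following paths in the order of the letters and closing up.

- For $y_j$, use one thick edge followed by $9+j$ thin edges. These thin edges form a *bin*.
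- For $y_i^{-1}$, use a path $s',s,t,t'$ of three thick edges. Also add an *ear*, a new $s$–$t$ path with $9+i$ inner vertices.

Let $G_0$ be $Z$ together with the ears. The ears are pairwise vertex-disjoint and meet no thin edge. Obtain $G$ by extending each thick edge to a $K_5$ with three new vertices. Then $G$ is 2-connected and has maximum degree at most 9.

*Step 1: $G$ is outer-fan-planar exactly if $G_0$ has a fan-planar drawing in which the ends of every thick edge are consecutive.*

Given such a drawing, insert the three new vertices between the ends of each thick edge.

Conversely, let $p_1,\dots,p_5$ be one of the cliques, in its cyclic order in a fan-planar drawing of $G$. Every edge crossing $p_1p_3$ contains $p_2$, and every edge crossing $p_5p_2$ contains $p_1$. An edge crossing $p_1p_2$ would cross one of these two edges while avoiding $p_1$ and $p_2$. So $p_1p_2$ is free, as are the other four sides. Every component outside the clique is adjacent to both ends of its thick edge. All these components therefore lie in the one arc bounded by those ends. Thus the ends are consecutive in the induced drawing of $G_0$.

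*Step 2: a matching gives a drawing.*

Draw $Z$ in its natural order. Consider an ear $s,x_1,\dots,x_\ell,t$, and read $Z$ as $s,s',\dots,t',t$. Choose $\ell$ successive edges in the matched bin, and put $x_h$ between the ends of the $h$-th one.

That bin edge is crossed only by the two ear edges at $x_h$. Each ear edge crosses one bin edge or two adjacent bin edges. An ear does not cross itself. Different ears do not cross, because the matching is noncrossing. The ends of each thick edge remain consecutive.

*Step 3: a drawing gives a matching.*

Take a drawing of $G_0$ as in Step 1. Fix an ear $H$ with $\ell$ inner vertices, and read the drawing linearly as $s,s',\dots,t',t$. Let $Z'=Z-\{s,t\}$, a path from $s'$ to $t'$.

If an edge is disjoint from a path and spans neither of its ends, it spans at most one vertex of that path. Indeed, the first edge of the path entering the span and the last edge leaving it must share an end. Consequently:

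- each edge of $Z'$ spans at most one vertex of $H$;
- each edge of $H-\{s,t\}$ spans at most one vertex of $Z'$.

Let $x_1<\dots<x_\ell$ be the inner vertices of $H$ in the order of the drawing. Each $x_h$ is spanned by an edge $e_h$ of $Z'$, which spans no other vertex of $H$. So at least one vertex of $Z'$ lies between $x_h$ and $x_{h+1}$. There is exactly one, since an edge of the connected graph $H-\{s,t\}$ passes over this interval.

Hence $e_1,\dots,e_\ell$ form a subpath of $Z'$. These edges are crossed by $H$, so they are thin and lie in one bin. Assign $H$ to this bin. If the ear and the bin represent $y_i^{-1}$ and $y_j$, then $j\ge i$.

No edge is crossed by two different ears, as ears are vertex-disjoint. Each ear uses at least 10 edges of its bin, and a bin has at most 18. So the assignment is injective.

Every edge of $H$ spans some but not all vertices of $Z'$. It is therefore crossed by an edge of $Z'$, which must be thin. Since ears meet no thin edge, no other ear crosses $H$. As $H$ is connected, each other ear lies within a single gap between successive vertices of $H$.

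Delete the inner vertices of the subpath $e_1,\dots,e_\ell$ from $Z'$. No edge of $Z'$ spans both $x_1$ and $x_\ell$. So the remaining path containing $s'$ lies before $x_1$, and the one containing $t'$ lies after $x_\ell$. If another assigned pair alternated with this one in $w$, its ear would be attached to one of these paths and its bin would lie in the other. That ear and bin would lie in different gaps of $H$ and could not cross, a contradiction. Thus the matching is noncrossing. ∎

### 7.3 From cliques to words

We now use the basis $z_1,\dots,z_9$, so matched letters must be inverse to each other.

Let $z$ be a basis letter, and let $g_1,\dots,g_r$ be words without $z^{\pm1}$, each of length at most $\lambda$. Let $Y$ be the $\lambda$-th power of the product of the basis letters that occur, with either sign, in the $g_i$. Every $Yg_i^{-1}$ is feasible: match its negative letters into $Y$ in nested fashion. Define
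$$\operatorname{Sel}_z(g_1,\dots,g_r)=z^{-1}\,Y\prod_{i=1}^r g_i^{-1}zg_i.$$

**Lemma 11.** If the words $A,B$ do not contain $z^{\pm1}$, then $A\operatorname{Sel}_z(g_1,\dots,g_r)B\in\mathcal Q$ exactly if $Ag_iB\in\mathcal Q$ for some $i$.

*Proof.* In a matching that shows feasibility, the unique $z^{-1}$ is matched to some occurrence of $z$, say the $i$-th. The word outside this pair is
$$Ag_i\Bigl(\prod_{j>i}g_j^{-1}zg_j\Bigr)B.$$
It is feasible, and its letters $z$ are unmatched. Deleting them and cancelling gives $Ag_iB\in\mathcal Q$.

Conversely, take matchings for $Ag_iB$ and $Yg_i^{-1}$. Match $z^{-1}$ to the $i$-th $z$, and match every other $g_j^{-1}$ with $g_j$ in nested fashion. The result is noncrossing. ∎

As in [1], we look for three $k$-cliques that are pairwise completely joined. Let the input graph have vertex set $\{1,\dots,N\}$. Name the nine basis letters $z_r,c_r,d_r$, with $r\in\{1,2,3\}$ read modulo 3.

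For a vertex set $S$, let $\sigma_r(S)$ be the concatenation, over $v=1,\dots,N$, of $c_rd_r$ if $v\in S$ and of $d_r$ otherwise. Then $\sigma_r(S)$ is a subsequence of $\sigma_r(S')$ exactly if $S\subseteq S'$.

For a $k$-clique $X$, let $\Gamma(X)$ be its set of common neighbours, and put
$$g^r_X=\sigma_r(X)^{-1}\,\sigma_{r+1}(\Gamma(X)),\qquad
w=\prod_{r=1}^3\operatorname{Sel}_{z_r}\bigl(g^r_X: X\text{ a $k$-clique}\bigr).$$
Applying Lemma 11 three times shows that $w\in\mathcal Q$ exactly if, for some $k$-cliques $X_1,X_2,X_3$, the word
$$\sigma_1(X_1)^{-1}\cdot\sigma_2(\Gamma(X_1))\,\sigma_2(X_2)^{-1}\cdot\sigma_3(\Gamma(X_2))\,\sigma_3(X_3)^{-1}\cdot\sigma_1(\Gamma(X_3))$$
is feasible.

The three alphabets are disjoint, and their pairs of blocks do not alternate. Within one alphabet, a noncrossing matching of the negative letters is exactly a subsequence embedding. So this word is feasible exactly if
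$$X_2\subseteq\Gamma(X_1),\qquad X_3\subseteq\Gamma(X_2),\qquad X_1\subseteq\Gamma(X_3),$$
that is, exactly if $X_1\cup X_2\cup X_3$ is a $3k$-clique. The word $w$ has length $O(N^{k+1})$ and can be written down in that time. Proposition 10 now gives part 1 of Theorem 2.

For part 2, we are given families $\mathcal A,\mathcal B$ of $N$ subsets of $\{1,\dots,D\}$, and we seek disjoint sets $A\in\mathcal A$ and $B\in\mathcal B$. Define $\sigma_1$ over this ground set, and take
$$\operatorname{Sel}_{z_1}\bigl(\sigma_1(\{1,\dots,D\}\setminus A):A\in\mathcal A\bigr)\cdot
\operatorname{Sel}_{z_2}\bigl(\sigma_1(B)^{-1}:B\in\mathcal B\bigr).$$
This word has length $O(ND)$. By Lemma 11, it is quasipositive exactly if a disjoint pair exists. Proposition 10 completes the proof. ∎
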